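\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}

\title{High-frequency homogenization of nonstationary periodic equations: uniform two-sided estimates and a criterion in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $A_\varepsilon$ be a scalar second order elliptic operator in $L_2(\mathbb R^d)$ with $\varepsilon$-periodic coefficients. We study the effective mass approximation for the Schr\"odinger and hyperbolic equations at an edge of a spectral gap. For $d=1$, we obtain two-sided error estimates whose constants are independent of the operator and of the gap. The operator enters only through two Taylor coefficients of the band function. The fourth order coefficient is shown to be nonzero at every internal edge. For arbitrary $d$ and edges of any multiplicity, we give a necessary and sufficient condition for the one-dimensional rate $(1+|t|^{1/2})\varepsilon$. This condition can fail in every dimension $d\ge2$.
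\end{abstract}

\section{Introduction}

\subsection{Periodic homogenization}
Homogenization replaces an equation with rapidly oscillating coefficients by an equation with constant ones; see \cite{BLP,ZKO}. Our model is the operator
\begin{equation}\label{model}
A_\varepsilon=-\operatorname{div}\check g(x/\varepsilon)\nabla+\varepsilon^{-2}V(x/\varepsilon)
\end{equation}
with periodic $\check g$ and $V$. We ask how the error of this replacement depends on $\varepsilon$, on time, on the smoothness of the data, and on the medium.

\subsection{Operator error estimates in homogenization}
Estimates in operator norms at the bottom of the spectrum go back to Birman and Suslina \cite{BSu03}, whose spectral approach we use. In \cite{BSu08} they approximated $e^{-itA_\varepsilon}$ and $\cos(tA_\varepsilon^{1/2})$ with error $C(1+|t|)\varepsilon$, for data in $H^3$ and $H^2$ respectively.

Suslina and Dorodnyi \cite{Su17,D21,DSu20}, working with systems, related possible improvements to the cubic term of the threshold expansion. Split this term into blocks according to the eigenspaces of the quadratic term. If a diagonal block is nonzero, no improvement is possible. If the diagonal blocks vanish, and the eigenvalue branches coupled by the other blocks do not meet, then the error is $C(1+|t|^{1/2})\varepsilon$ for data in $H^2$ and $H^{3/2}$. This alternative does not cover coupled branches that meet. For estimates with correctors, see the survey \cite{DSu25}.

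\subsection{High-frequency homogenization}
Effective equations at higher energies were derived in \cite{APi,CKP}. Operator estimates at an edge $\sigma$ of an internal gap are known for elliptic problems \cite{B03,BSu04,Mi25} and for parabolic problems \cite{Mi22}.

The closest works are two papers of Dorodnyi. In \cite{D22}, for $d=1$, the error is bounded by $C(1+|t|^{1/2})\varepsilon$. The data belong to $H^2$ for the Schr\"odinger equation and to $H^{3/2}\times H^{1/2}$ for the hyperbolic equation. It is assumed there that the quartic Taylor coefficient of the band function is nonzero, and under this assumption the exponents are sharp. The constant $C$ depends, among other things, on the size of a suitable neighbourhood of the edge and on a multiplier norm of the Bloch function. In \cite{D23}, the Schr\"odinger equation is treated for all $d$, at any point of the dispersion relation, with the weaker bound $C(1+|t|)\varepsilon$ for data in $H^3$.

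\subsection{Main results}
Denote by $\mathcal N_1(q)$ the $(H^q\to L_2)$-norm of the error for the Schr\"odinger equation. Let first $d=1$, and write the band function at the edge as
\begin{equation}\label{taylor}
E(k_0+k)=\sigma\pm\bigl(bk^2-\gamma k^4+O(k^6)\bigr),\qquad b>0.
\end{equation}
We prove (Theorem \ref{th:1d}) that for all $\varepsilon>0$, $t\in\mathbb R$ and $1\le q\le4$,
\begin{equation}\label{intro1}
\min\{1,\ \varepsilon+\mathcal N_1(q)\}\asymp
\min\Bigl\{1,\ \varepsilon\bigl(1+\sqrt{\gamma/b}\bigr)+(\varepsilon^2\gamma|t|)^{q/4}\Bigr\}
\end{equation}
\emph{with absolute constants}. A similar relation holds for the hyperbolic equation. Thus the contrast, the number of the band and the width of the gap may depend on $\varepsilon$ in any way, and \eqref{intro1} decides exactly when the approximation is valid. We also prove (Theorem \ref{th:gamma}) that $\gamma>0$ at every edge, with one explicit exception at the bottom of the spectrum. So the assumption of \cite{D22} holds automatically at internal edges.

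Both results come from an exact formula for the inverse of the Bloch operator at the edge (Lemma \ref{l:inverse}). It uses the mass coordinate familiar from the theory of strings, and it expresses $\gamma/b$ as a squared norm. For $V=0$ and $\sigma=0$, this expression is the known formula for the Burnett coefficient \cite{COV,CSSV}. For the Hill operator, higher derivatives of band functions were studied by Korotyaev \cite{Ko} with the help of the quasimomentum map.

Now let $d$ be arbitrary. Let $S$ and $N$ be the quadratic and cubic terms of the threshold expansion, and let $P_s$ be the eigenprojections of $S(\theta)$. We prove (Theorem \ref{th:crit}) that
\[
\mathcal N_1(2)\le C(1+|t|^{1/2})\varepsilon
\quad\Longleftrightarrow\quad
\|P_sN(\theta)P_{s'}\|\le C'|s-s'|^{1/2}\ \text{ for all }s,s',\ |\theta|=1.
\]
The edge may be multiple or degenerate, and the branches may meet. At nondegenerate edges the same condition characterizes the hyperbolic estimate of \cite{D22}. All rates between those of \cite{D22} and \cite{D23} are characterized in the same way. Finally (Theorem \ref{th:ex}), for every $d\ge2$ we construct a real scalar operator with a simple nondegenerate edge at which the estimates of \cite{D22} are false.

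\subsection{Notation}
We write $D=-i\nabla$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $x\wedge y=\min\{x,y\}$. The unitary Fourier transform of $f$ is $\hat f$, and $\|f\|_{H^q}=\|\langle\xi\rangle^q\hat f\|$. A norm without an index is an $L_2$-norm or the corresponding operator norm. The spectral measure of a selfadjoint operator $B$ is $\mathcal E_B$. The relation $X\asymp Y$ stands for $cY\le X\le CY$ with $c,C>0$.

\section{The operator $A$}
Let $g$ be a real symmetric positive definite matrix function on $\mathbb R^d$, and let $\omega$ be a positive function. Both are $\mathbb Z^d$-periodic, and $g^{\pm1},\omega^{\pm1}\in L_\infty$. The operator
\[
A=-\omega^{-1}\operatorname{div}g\nabla\omega^{-1}
\]
in $L_2(\mathbb R^d)$ is defined by the form $\int g\nabla y\cdot\nabla\bar y\,dx$, where $u=\omega y$ and $y\in H^1(\mathbb R^d)$. Its spectrum starts at $0$. Put
\[
A_\varepsilon=\varepsilon^{-2}T_\varepsilon^*AT_\varepsilon,\qquad (T_\varepsilon u)(x)=\varepsilon^{d/2}u(\varepsilon x).
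\]
This is the class considered in \cite{D22,D23}; other lattices reduce to $\mathbb Z^d$ by a linear change of variables. After a shift of the spectrum, \eqref{model} takes this form, with $\omega$ the periodic ground state and $g=\omega^2\check g$.

\section{Spectral decomposition of the operator $A$}
Fix $k_0\in\mathbb R^d$. Let $\mathfrak H$ be the space of $k_0$-quasiperiodic functions, that is, $u(x+l)=e^{ik_0\cdot l}u(x)$ for $l\in\mathbb Z^d$. It carries the norm of $L_2(\Omega)$, where $\Omega=(-\frac12,\frac12)^d$. The expression $e^{-ik\cdot x}Ae^{ik\cdot x}$ defines in $\mathfrak H$ an analytic family of selfadjoint operators $A(k)$ with compact resolvent. Their eigenvalues are the band functions $E_1(k_0+k)\le E_2(k_0+k)\le\dots$, whose ranges make up $\spec A$. The Floquet--Bloch formula
\begin{equation}\label{bloch}
u(x)=(2\pi)^{-d/2}\int_{(-\pi,\pi)^d}e^{ik\cdot x}\,\tilde u(x,k)\,dk
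\end{equation}
identifies $L_2((-\pi,\pi)^d;\mathfrak H)$ unitarily with $L_2(\mathbb R^d)$. In this representation $A$ acts on $\tilde u(\cdot,k)$ as $A(k)$.

\section{A gap}

\subsection{The threshold expansion}\label{s:thr}
Let $\sigma$ be an endpoint of a nonempty gap of $A$; the gap $(-\infty,0)$ is allowed. Choose $k_0$ so that $\sigma\in\spec A(0)$. Put
\[
B=\pm(A-\sigma),\qquad B(k)=\pm(A(k)-\sigma),\qquad B_\varepsilon=\pm(A_\varepsilon-\varepsilon^{-2}\sigma),
\]
with the upper sign if the gap lies to the left of $\sigma$. Let $\Psi=(\psi_1,\dots,\psi_n)$ be an orthonormal basis of $\ker B(0)$, viewed as an isometry $\mathbb C^n\to\mathfrak H$. Its elements are bounded functions, by the De Giorgi--Nash--Moser theorem.

Fix $0<\kappa<\pi$ with the following properties for $|k|\le\kappa$. The $n$ eigenvalues of $B(k)$ that issue from $0$ stay separated from the others, and their total projection $F(k)$ satisfies $\|F(k)-F(0)\|\le\frac12$. Then
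\[
U(k)=F(k)\Psi\,(\Psi^*F(k)\Psi)^{-1/2}
\]
is an analytic family of isometries with $U(0)=\Psi$. Moreover, $B(k)U(k)=U(k)\Lambda(k)$ with an analytic Hermitian matrix $\Lambda(k)$. Eigenvalues cannot enter the gap, so $\Lambda(k)\ge0=\Lambda(0)$. Hence there is no linear term:
\[
\Lambda(k)=S(k)+N(k)+O(|k|^4),
\]
where $S$ and $N$ are homogeneous polynomials of degrees $2$ and $3$. The \emph{effective operator} is $S(D)$. Put $b=\max_{|\theta|=1}\|S(\theta)\|$. We call the edge \emph{nondegenerate} if $S(\theta)>0$ for all $|\theta|=1$. In that case we also require of $\kappa$ that $\Lambda(k)\ge c|k|^2$ for $|k|\le\kappa$.

\medskip\noindent\textbf{Condition $\mathrm C_\beta$} ($0\le\beta\le\frac12$). \emph{There is a constant $C$ such that
\[
\|P_sN(\theta)P_{s'}\|\le C|s-s'|^\beta,\qquad |\theta|=1,\quad s,s'\in\spec S(\theta),
\]
where $P_s$ is the eigenprojection of $S(\theta)$ for the eigenvalue $s$.}
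\medskip

Here $0^0=1$, so $\mathrm C_0$ always holds. If $n=1$ and $\beta>0$, then $\mathrm C_\beta$ means $N\equiv0$.

\subsection{The data and the error operators}
Let $\lambda_*$ be the minimum of the lowest eigenvalue of $\Lambda(k)$ over $|k|=\kappa$. Let $\Upsilon\colon L_2(\mathbb R^d;\mathbb C^n)\to L_2(\mathbb R^d)$ be any linear contraction such that:
\begin{itemize}
\item if $\hat f$ is supported in the ball $|k|\le\kappa$, then $\Upsilon f$ is given by \eqref{bloch} with $\tilde u=U(k)\hat f(k)$;
\item if $\hat f$ vanishes in this ball, then $\Upsilon f\in\Ran\mathcal E_B[\lambda_*,\infty)$.
\end{itemize}
For instance, $\Upsilon$ may be zero on the second subspace. The four operators that prepare the data in \cite[Section 6]{D22} are also of this type, once the phase of the Bloch function near the edge is fixed by $(U(k),\psi_1)>0$. Unprepared data are discussed in Section \ref{s:nat}.

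Put $\Upsilon_\varepsilon=T_\varepsilon^*\Upsilon T_\varepsilon$ and $(J_\varepsilon f)(x)=\Psi(x/\varepsilon)f(x)$. For $z\ge0$ let
\[
\phi_1(z)=e^{-itz},\qquad\phi_2(z)=\cos(tz^{1/2}),\qquad\phi_3(z)=z^{-1/2}\sin(tz^{1/2}),
\]
and define
\[
R_j=R_j(t,\varepsilon)=\phi_j(B_\varepsilon)\Upsilon_\varepsilon-J_\varepsilon\phi_j(S(D)),\qquad j=1,2,3.
\]
These operators are the errors of the two approximations. If $i\partial_tu_\varepsilon=A_\varepsilon u_\varepsilon$ and $i\partial_tu_0=\pm S(D)u_0$, with data $\Upsilon_\varepsilon f$ and $f$, then
\[
e^{it\sigma/\varepsilon^2}u_\varepsilon-J_\varepsilon u_0=R_1(\pm t,\varepsilon)f.
\]
If $\partial_t^2v_\varepsilon=-B_\varepsilon v_\varepsilon$ and $\partial_t^2v_0=-S(D)v_0$, with data $(\Upsilon_\varepsilon f_1,\Upsilon_\varepsilon f_2)$ and $(f_1,f_2)$, then $v_\varepsilon-J_\varepsilon v_0=R_2f_1+R_3f_2$. We measure the errors by
\[
\mathcal N_1(q)=\|R_1\|_{H^q\to L_2},\qquad
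\mathcal N_2(q)=\|R_2\|_{H^q\to L_2}+b^{1/2}\|R_3\|_{H^{q-1}\to L_2}.
\]

\subsection{The one-dimensional case}
Let $d=1$. By Floquet theory \cite{BES}, at an endpoint of a nonempty gap the monodromy matrix is a nontrivial Jordan block with eigenvalue $e^{ik_0}\in\{1,-1\}$. Thus $n=1$, and the differential equation $Au=\sigma u$ has real solutions $\psi=\omega y_1$ and $\chi=\omega y_2$ such that
\[
\psi(x+1)=e^{ik_0}\psi(x),\qquad\chi(x+1)=e^{ik_0}(\chi(x)+\psi(x)),\qquad\|\psi\|_{\mathfrak H}=1.
\]
We take $\Psi=\psi$. The Wronskian $W=g(y_1y_2'-y_1'y_2)$ is a nonzero constant. The function $\Lambda$ is even, and $\gamma$ is defined by $\Lambda(k)=bk^2-\gamma k^4+O(k^6)$, as in \eqref{taylor}. Put
\[
m(x)=\int_0^x\psi^2\,dx',\qquad\zeta=\chi-m\psi .
\]
Since $m(x+1)=m(x)+1$, we have $\zeta\in\mathfrak H$. Adding a multiple of $\psi$ to $\chi$, we arrange that $(\zeta,\psi)=0$. Define
\[
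\alpha=\|\zeta\|_{\mathfrak H},\qquad\ell=1+\alpha,\qquad\nu=\dist_{\mathfrak H}(\chi-x\psi,\mathbb C\psi).
\]

The zeros of $y_1$ are isolated, so $m'>0$ almost everywhere. Therefore
\[
(\mathcal V_kv)(x)=e^{ik(m(x)-x)}\psi(x)\,v(m(x))
\]
is a unitary map of $L_2(\mathbb T)$, $\mathbb T=\mathbb R/\mathbb Z$, onto $\mathfrak H$. Let $a=\mathcal V_0^{-1}\zeta$. This function is real, has mean zero and norm $\alpha$, and
\[
\chi=(m+a(m))\psi .
\]

\section{Auxiliary statements}

\begin{lemma}\label{l:inverse}
Let $d=1$ and $0<|k|<\pi$, and let $G=(D+k)^{-1}$ in $L_2(\mathbb T)$. Then
\begin{equation}\label{inverse}
W\,\mathcal V_k^*(A(k)-\sigma)^{-1}\mathcal V_k=G^2+i(aG-Ga).
\end{equation}
\end{lemma}
\begin{proof}
The right-hand side is bounded, because $G$ maps $L_2$ to $L_\infty$ and $L_1$ to $L_2$. For $v\in L_1(\mathbb T)$, the function $\Phi(m)=e^{ikm}v(m)$ has the primitive $\mathcal I\Phi=-ie^{ikm}Gv$.

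Take $v\in L_2(\mathbb T)$ and put $f=\psi\,\Phi(m)=e^{ikx}\mathcal V_kv$. Consider the functions
\[
c_1=m\,\mathcal I\Phi-\mathcal I^2\Phi+\mathcal I(a\Phi),\qquad c_2=-\mathcal I\Phi,
\]
evaluated at $m=m(x)$. Their derivatives in $x$ are $c_1'=\psi^2(m+a)\Phi=\chi f$ and $c_2'=-\psi f$. Hence
\[
c_1'y_1+c_2'y_2=0,\qquad c_1'gy_1'+c_2'gy_2'=-W\omega f .
\]
By variation of constants, $u=W^{-1}(c_1\psi+c_2\chi)$ solves the differential equation $(A-\sigma)u=f$ on $\mathbb R$. The terms with the factor $m$ cancel:
\[
Wu=\psi\bigl(-\mathcal I^2\Phi+\mathcal I(a\Phi)-a\,\mathcal I\Phi\bigr)=e^{ikx}\mathcal V_k\bigl(G^2+i(aG-Ga)\bigr)v.
\]
Thus $e^{-ikx}u$ belongs to $\mathfrak H$, and so to the domain of $A(k)$. The selfadjoint operator $A(k)-\sigma$ is therefore onto. Hence it is invertible, and \eqref{inverse} holds.
\end{proof}

\begin{lemma}\label{l:thr}
Let $d=1$. Then $b=|W|$ and $\gamma=b\alpha^2$, and the number $\kappa=(10\ell)^{-1}$ meets the requirements of Section \ref{s:thr}. For $0<|k|\le\kappa$, with absolute constants,
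\begin{equation}\label{thr}
\frac{bk^2}{\Lambda(k)}-1\asymp\alpha^2k^2,\qquad\|U(k)-\psi\|+|k|\asymp\ell|k|.
\end{equation}
Moreover, $\|U(k)-\psi\|/|k|\to\nu$ as $k\to0$.
\end{lemma}
\begin{proof}
Split $L_2(\mathbb T)$ into the constants and their orthogonal complement. Then $G=k^{-1}\oplus G_\perp$. Since $|k+2\pi l|\ge5|l|$ for $l\in\mathbb Z\setminus\{0\}$, we have $\|G_\perp\|\le\frac15$ and $\|G_\perp\|_{L_2\to L_\infty}\le\frac12$. In particular, $\|aG_\perp\|\le\alpha/2$. As $a$ has mean zero, the operator \eqref{inverse} multiplied by $k^2$ has the block form
\[
K=\begin{pmatrix}1&v^*\\ v&Q\end{pmatrix},\qquad v=ik(a-kG_\perp a),
\]
where
\[
0.98\,\alpha|k|\le\|v\|\le1.02\,\alpha|k|\le0.102,\qquad\|Q\|\le k^2(\tfrac1{25}+\alpha)\le0.01 .
\]
So $K$ lies within distance $\frac18$ of the projection onto the constants. It has one simple eigenvalue $\mu\in[1,\frac98]$, where $\mu\ge1$ because $(K1,1)=1$. The rest of its spectrum lies in $[-\frac18,\frac18]$. The eigenvector for $\mu$ is $1+w$, where
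\[
w=(\mu-Q)^{-1}v,\qquad\mu-1=((\mu-Q)^{-1}v,v).
\]
Since $0.99\le\mu-Q\le1.14$, it follows that
\begin{equation}\label{muw}
0.8\,\alpha^2k^2\le\mu-1\le1.1\,\alpha^2k^2,\qquad
0.8\,\alpha|k|\le\frac{\|w\|}{(1+\|w\|^2)^{1/2}}\le1.1\,\alpha|k|.
\end{equation}
Also $w=ika+O(k^2)$ and $\mu=1+\alpha^2k^2+o(k^2)$ as $k\to0$.

The eigenvalue of $A(k)-\sigma$ closest to zero is therefore $Wk^2/\mu$. It is simple and continuous in $k$, and it tends to $0$ with $k$. So it is the branch issuing from $0$, and $\Lambda(k)=|W|k^2/\mu$. This gives $b=|W|$, $\gamma=b\alpha^2$ and the first relation in \eqref{thr}.

The range of $F(k)$ is spanned by $\mathcal V_k(1+w)$. Its distance from $\mathcal V_k1$ is the fraction in \eqref{muw}. Since $|m(x)-x|\le1$, we have $\|\mathcal V_k1-\psi\|\le|k|$. Hence
\[
(0.8\alpha-1)|k|\le\dist(\psi,\Ran F(k))=\|F(k)-F(0)\|\le1.1\,\ell|k|<\tfrac12 .
\]
For unit vectors with $(U,\psi)>0$,
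\begin{equation}\label{dist}
\dist(\psi,\mathbb CU)\le\|U-\psi\|\le\sqrt2\,\dist(\psi,\mathbb CU).
\end{equation}
The second relation in \eqref{thr} follows. The last assertion follows from the expansion $\mathcal V_k(1+w)=\psi+ik(\chi-x\psi)+O(k^2)$.
\end{proof}

From now on, $\kappa=(10\ell)^{-1}$ whenever $d=1$. In any dimension, for $|\theta|=1$ and $|r|\le\kappa$ we put
\[
M=M(r,\theta)=r^{-2}\Lambda(r\theta)=S(\theta)+rN(\theta)+O(r^2).
\]
We also put $h_1(z)=z$ and $h_2(z)=z^{1/2}$.

\begin{lemma}\label{l:matrix}
Assume Condition $\mathrm C_\beta$. Let $j=1$, or let $j=2$ and the edge be nondegenerate. Then
\[
\|e^{-i\tau h_j(M)}-e^{-i\tau h_j(S(\theta))}\|\le Cr(1+|\tau|)^{1-\beta},\qquad\tau\in\mathbb R,\quad0<r\le\kappa,\quad|\theta|=1.
\]
\end{lemma}
\begin{proof}
Write $S=S(\theta)$ and $N=N(\theta)$. Put $\eta=c_1(1+|\tau|)^{-1}$, where $0<c_1\le1$ is fixed. For $j=2$ we choose $c_1$ so that $S(\theta)\ge2c_1$ for all $\theta$. Let $\mathcal D$ be the open $\eta$-neighbourhood of $\spec S$ in $\mathbb C$. The function $e^{-i\tau h_j(z)}$ is holomorphic near $\overline{\mathcal D}$, and on $\overline{\mathcal D}$ it is bounded uniformly in $\tau$ and $\theta$.

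We must bound the difference by $C\varsigma$, where $\varsigma=r\eta^{\beta-1}$. Both exponentials are unitary, so we may assume that $\varsigma$ is small. For $z\notin\mathcal D$ put $X=|S-z|^{-1/2}$. Since $\beta\le\frac12$,
\[
\|P_sXNXP_{s'}\|\le C\,\frac{(|s-z|+|s'-z|)^\beta}{|s-z|^{1/2}|s'-z|^{1/2}}\le C\eta^{\beta-1}.
\]
Also $r^2\|X\|^2\le r^2/\eta\le\varsigma^2$. Hence $\|X(M-S)X\|\le C\varsigma\le\frac12$.

The matrix $X(S-z)X$ is unitary. A Neumann series now shows that $M-z$ is invertible and that
\[
\|(M-z)^{-1}-(S-z)^{-1}\|\le C\varsigma\|X\|^2\le C\varsigma/\eta .
\]
In particular, $\spec M\subset\mathcal D$. It remains to apply the Cauchy formula on $\partial\mathcal D$, whose length is at most $2\pi n\eta$.
\end{proof}

Let $\Pi_\varepsilon$ be the Fourier projection onto the ball $|\xi|\le\kappa/\varepsilon$. In this ball define
\[
r_j(\xi)=U(\varepsilon\xi)\,\phi_j\bigl(\varepsilon^{-2}\Lambda(\varepsilon\xi)\bigr)-\Psi\phi_j(S(\xi))\colon\ \mathbb C^n\to\mathfrak H .
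\]

\begin{lemma}\label{l:red}
We have
\begin{equation}\label{low}
\|R_j\Pi_\varepsilon f\|^2=\int_{|\xi|\le\kappa/\varepsilon}\|r_j(\xi)\hat f(\xi)\|^2\,d\xi,\qquad
\|r_j(\xi)\|\le\langle\xi\rangle^q\|R_j\|_{H^q\to L_2}.
\end{equation}
If $\Pi_\varepsilon f=0$, then
\begin{equation}\label{high}
\|R_1f\|+\|R_2f\|\le C_*\varepsilon\|\nabla f\|,\qquad b^{1/2}\|R_3f\|\le C_*\varepsilon\|f\|,
\end{equation}
where the second bound requires a nondegenerate edge. For $d=1$ one can take $C_*=C\ell$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
If $\hat f$ is supported in $|k|\le\kappa$, then $\Upsilon f$ and $\Psi f$ have the form \eqref{bloch}, with $\tilde u=U\hat f$ and $\tilde u=\Psi\hat f$. The identity in \eqref{low} follows from $B(k)U(k)=U(k)\Lambda(k)$ and scaling. The inequality follows because $r_j$ is continuous.

Let $\Pi_\varepsilon f=0$. Then $\|f\|\le\varepsilon\kappa^{-1}\|\nabla f\|$ and $\Upsilon_\varepsilon f\in\Ran\mathcal E_{B_\varepsilon}[\varepsilon^{-2}\lambda_*,\infty)$. We have $|\phi_1|,|\phi_2|\le1$ and $|\phi_3(z)|\le z^{-1/2}$. Together with $\Psi\in L_\infty$, this gives \eqref{high}.

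For $d=1$ we have $\kappa^{-1}=10\ell$ and $\lambda_*\asymp b\kappa^2$, so it remains to avoid the norm $\|\psi\|_{L_\infty}$. On an interval $I$ of length $\varepsilon$,
\[
\|J_\varepsilon u\|_{L_2(I)}\le\varepsilon^{1/2}\sup_I|u|\le\|u\|_{L_2(I)}+\varepsilon\|u'\|_{L_2(I)}.
\]
Hence $\|J_\varepsilon u\|\le\|u\|+\varepsilon\|u'\|$. Apply this to $u=\phi_j(bD^2)f$.
\end{proof}

\section{Main results of the paper}

\subsection{The case where $d=1$}

\begin{thrm}\label{th:gamma}
At every edge, $\gamma=b\|\zeta\|^2$. If $\sigma>0$, then $\gamma>0$ and $\nu>0$. If $\sigma=0$, then $\gamma=0$ if and only if $g\omega^2$ is constant, and in that case $\Lambda(k)\equiv bk^2$.
\end{thrm}
\begin{proof}
The formula is contained in Lemma \ref{l:thr}. Let $\sigma>0$. Then $y_1$ has a zero $x_0$, since $\psi$ is either antiperiodic, or periodic and orthogonal to $\omega$. As $W\ne0$, we have $y_2(x_0)\ne0$. So the continuous functions $y_2-my_1$ and $y_2-(x+c)y_1$, $c\in\mathbb C$, do not vanish at $x_0$. Thus $\alpha>0$ and $\nu>0$.

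If $\sigma=0$, then $y_1$ is constant. Because $(\zeta,\psi)=0$, the equality $\zeta=0$ is equivalent to $y_2'=m'y_1$, that is, to $g\omega^2=Wy_1^{-4}$. Conversely, if $g\omega^2$ is constant, then $y_2'$ and $m'y_1$ are proportional. They coincide, since both have integral $y_1$ over a period. Finally, $\alpha=0$ gives $\Lambda=bk^2$ by \eqref{thr}.
\end{proof}

In particular, the degeneracies of finite order discussed in \cite[Section 7.4]{D22} never occur. Note that $\ell=1+\sqrt{\gamma/b}$. Put
\[
\Delta_1=\varepsilon^2\gamma|t|,\quad p_1=4;\qquad\Delta_2=\varepsilon^2\gamma b^{-1/2}|t|,\quad p_2=3.
\]

\begin{thrm}\label{th:1d}
Let $d=1$, let $\sigma$ be any edge, and let $t\in\mathbb R$, $\varepsilon>0$. With an absolute constant $C$,
\begin{alignat}{2}
\|R_1f\|&\le C\bigl(\varepsilon\ell\|f'\|+\Delta_1^{q/4}\||D|^qf\|\bigr),&\qquad&1\le q\le4,\label{up1}\\
\|R_2f\|&\le C\bigl(\varepsilon\ell\|f'\|+\Delta_2^{q/3}\||D|^qf\|\bigr),&&1\le q\le3,\\
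b^{1/2}\|R_3f\|&\le C\bigl(\varepsilon\ell\|f\|+\Delta_2^{q/3}\||D|^{q-1}f\|\bigr),&&1\le q\le3.\label{up3}
\end{alignat}
For $j=1,2$ and every $q\ge1$,
\begin{equation}\label{twosided}
1\wedge\bigl(\varepsilon+\mathcal N_j(q)\bigr)\asymp1\wedge\bigl(\varepsilon\ell+\Delta_j^{1\wedge(q/p_j)}\bigr),
\end{equation}
with constants depending only on an upper bound for $q$. If $\sigma>0$, then \eqref{twosided} also holds without the term $\varepsilon$ on the left, with a lower constant that depends on $A$ and $\sigma$ as well.
\end{thrm}
\begin{proof}
Let $k=\varepsilon\xi$, $0<|k|\le\kappa$, and $U=U(k)$. Introduce the phase errors
\[
\vartheta_1=t\bigl(b\xi^2-\varepsilon^{-2}\Lambda(k)\bigr),\qquad\vartheta_2=t\bigl(b^{1/2}|\xi|-\varepsilon^{-1}\Lambda(k)^{1/2}\bigr).
\]
By \eqref{thr}, $|\vartheta_j|\asymp\Delta_j|\xi|^{p_j}$. Put $\varrho_1=\|r_1\|$ and $\varrho_2=\|r_2\|+b^{1/2}|\xi|\,\|r_3\|$. We claim that, with absolute constants,
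\begin{equation}\label{symbol}
\varrho_j+|k|\asymp\ell|k|+|e^{i\vartheta_j}-1|.
\end{equation}

We have $\varrho_1=\|e^{i\vartheta_1}U-\psi\|$. Put $\tau_0=tb^{1/2}|\xi|$, $\tau=\tau_0-\vartheta_2$ and $\mu=bk^2/\Lambda(k)=1+O(\ell|k|)$. Then
\[
r_2=U\cos\tau-\psi\cos\tau_0,\qquad b^{1/2}|\xi|\,r_3=\mu^{1/2}U\sin\tau-\psi\sin\tau_0 .
\]
The upper bound in \eqref{symbol} follows from \eqref{thr}.

For the lower bound, note that $\varrho_j\ge\|zU-\psi\|$ for some number $z=e^{i\vartheta_j}+O(\ell|k|)$. For $j=2$ this is seen from the vector $e^{i\tau_0}(r_2-ib^{1/2}|\xi|r_3)$. By \eqref{dist},
\begin{equation}\label{rhoU}
\varrho_j\ge\|U-\psi\|/\sqrt2,
\end{equation}
so $\ell|k|\le C(\varrho_j+|k|)$ by \eqref{thr}. Furthermore,
\[
|e^{i\vartheta_j}-1|\le\|zU-\psi\|+\|U-\psi\|+C\ell|k|\le C(\varrho_j+|k|).
\]
This proves \eqref{symbol}.

For $q\le p_j$ we have $|e^{i\vartheta_j}-1|\le2|\vartheta_j|^{q/p_j}$. So \eqref{symbol} and Lemma \ref{l:red} give \eqref{up1}--\eqref{up3}. Since $\mathcal N_j(q)$ does not increase with $q$, the upper bound in \eqref{twosided} follows for all $q\ge1$.

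We turn to the lower bound. From \eqref{low}, \eqref{symbol} and $|k|\langle\xi\rangle^{-q}\le\varepsilon$ we obtain
\[
\varepsilon+\mathcal N_j(q)\ge c\langle\xi\rangle^{-q}\bigl(\varepsilon\ell|\xi|+|e^{i\vartheta_j}-1|\bigr),\qquad0<|\xi|\le\kappa/\varepsilon .
\]
The choice $\xi=1\wedge(\kappa/\varepsilon)$ gives the lower bound $c(1\wedge\varepsilon\ell)$. This suffices if $\Delta_j=0$. Otherwise let $\xi_*=c_0\Delta_j^{-1/p_j}$, with an absolute $c_0$ so small that $|\xi|\le\xi_*$ implies $|\vartheta_j|\le1$.

If $\xi_*>\kappa/\varepsilon$, then $\Delta_j^{1/p_j}\le C\varepsilon\ell$, and the bound already obtained suffices, because $q\ge1$. If $\xi_*\le\kappa/\varepsilon$, take $\xi=\xi_*$ when $q\le p_j$, and $\xi=1\wedge\xi_*$ when $q>p_j$. This gives the lower bounds $c(1\wedge\Delta_j^{q/p_j})$ and $c(1\wedge\Delta_j)$, respectively, and proves \eqref{twosided}.

Finally, let $\sigma>0$. Then $\nu>0$. By \eqref{rhoU} and Lemma \ref{l:thr}, there is $\kappa'\in(0,\kappa]$ such that $\varrho_j\ge\nu|k|/2$ for $|k|\le\kappa'$. Taking $\xi=1\wedge(\kappa'/\varepsilon)$, we get $\mathcal N_j(q)\ge c(1\wedge\varepsilon)$. The last assertion follows.
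\end{proof}

For $q=2$ and $q=\frac32$, estimates \eqref{up1}--\eqref{up3} are the bounds of \cite{D22}, now with explicit dependence on the medium and with no relation imposed between $\varepsilon$ and $t$.

\subsection{The case of arbitrary dimension}

\begin{thrm}\label{th:crit}
Let $d\ge1$ and $0\le\beta\le\frac12$, and put $q_1=3-2\beta$, $q_2=2-\beta$. Let $j=1$, or let $j=2$ and the edge be nondegenerate. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] Condition $\mathrm C_\beta$ holds.
\item[\rm(b)] $\mathcal N_j(q_j)\le C(1+|t|^{1-\beta})\varepsilon$ for all $t\in\mathbb R$ and $\varepsilon>0$.
\item[\rm(c)] For some $t\ne0$, we have $\mathcal N_j(q_j)=O(\varepsilon)$ as $\varepsilon\to0$.
\item[\rm(d)] For some $q\ge1$, we have $\limsup_{\varepsilon\to0}\varepsilon^{-1}\mathcal N_j(q)\le C(1+|t|^{1-\beta})$ for all $t\in\mathbb R$.
\end{itemize}
\end{thrm}
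\begin{proof}
Write $\xi=|\xi|\theta$ and $r=\varepsilon|\xi|\le\kappa$, so that $\varepsilon^{-2}\Lambda(\varepsilon\xi)=|\xi|^2M$. Put $\tau=t|\xi|^2$ for $j=1$ and $\tau=t|\xi|$ for $j=2$, and let
\[
Y(\tau)=e^{-i\tau h_j(M)}-e^{-i\tau h_j(S(\theta))}.
\]
We have $U(\varepsilon\xi)=\Psi+O(r)$. In the nondegenerate case we also have $M^{-1/2}S(\theta)^{1/2}=I+O(r)$. Therefore, uniformly in $\tau$ and $\theta$,
\begin{equation}\label{rY}
r_1=\Psi Y(\tau)+O(r)\quad(j=1),\qquad r_2\mp ir_3S(\xi)^{1/2}=\Psi Y(\pm\tau)+O(r)\quad(j=2).
\end{equation}

Assume (a). By Lemma \ref{l:matrix}, the norms of the right-hand sides in \eqref{rY} do not exceed
\[
Cr(1+|\tau|)^{1-\beta}\le C\varepsilon(1+|t|)^{1-\beta}|\xi|\langle\xi\rangle^{q_j-1}.
\]
Lemma \ref{l:red} now gives (b). Clearly (b) implies (c) and (d).

Assume (c) or (d). We may suppose that $\beta>0$, since $\mathrm C_0$ always holds. For $|\xi|\ge1$, relations \eqref{low} and \eqref{rY} give $\|Y(\tau)\|\le C|\xi|^q\mathcal N_j(q)+Cr$. Fix $t$ and $\xi$, divide by $r$, and let $\varepsilon\to0$. By the Daleckii--Krein formula for the derivative of a matrix function \cite[Chapter V]{Bh},
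\begin{equation}\label{DK}
\left|\frac{e^{-i\tau h_j(s)}-e^{-i\tau h_j(s')}}{s-s'}\right|\,\|P_sN(\theta)P_{s'}\|\le C+C|\xi|^{q-1}\limsup_{\varepsilon\to0}\varepsilon^{-1}\mathcal N_j(q).
\end{equation}
For $s=s'$ the first factor is to be read as $|\tau|h_j'(s)$.

In case (c), keep $t$ fixed, vary $|\xi|$, and note that $|\xi|^{q_j-1}=|\tau/t|^{1-\beta}$. In case (d), take $|\xi|=1$ and vary $t$. In both cases there is $\tau_*>0$ such that the left-hand side of \eqref{DK} is at most $C|\tau|^{1-\beta}$ for all $|\tau|\ge\tau_*$, uniformly in $\theta$.

For $s=s'$, letting $|\tau|\to\infty$ gives $P_sNP_s=0$. For $s\ne s'$, take $|\tau|=\pi/|h_j(s)-h_j(s')|\asymp|s-s'|^{-1}$. If this number is at least $\tau_*$, we obtain $\|P_sNP_{s'}\|\le C|s-s'|^\beta$. Otherwise $|s-s'|\ge c$, and the same bound holds because $N(\theta)$ is bounded.
\end{proof}

Condition $\mathrm C_{1/2}$ holds, for example, if $k_0\in\pi\mathbb Z^d$ and the eigenvalues of $S(\theta)$ are simple for all $|\theta|=1$. Indeed, $\Psi$ can then be chosen real, which gives $\overline{\Lambda(k)}=\Lambda(-k)$. So $S$ is real, $N$ is purely imaginary, and $P_sNP_s=0$. Distinct eigenvalues are uniformly separated by compactness. In particular, the Schr\"odinger estimate of \cite{D22} holds at every simple periodic or antiperiodic edge in any dimension. So does the hyperbolic estimate if the edge is nondegenerate.

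\subsection{The case where the criterion fails}

\begin{thrm}\label{th:ex}
For every $d\ge2$ there is an operator $A$, with scalar piecewise constant $g$ and $\omega$, that has a nondegenerate edge with $n=1$ and $N\not\equiv0$. At this edge, for each $t\ne0$, the relation $\mathcal N_1(q)=O(\varepsilon)$ requires $q\ge3$, and $\mathcal N_2(q)=O(\varepsilon)$ requires $q\ge2$. The bound $\mathcal N_j(q)\le C(1+|t|^{1-\beta})\varepsilon$ fails for $j=1,2$, all $q$ and all $\beta\in(0,1]$.
\end{thrm}
\begin{proof}
By Theorem \ref{th:crit}, only the first sentence needs proof. We approximate the Laplacian of the triangular lattice, whose cubic term is known in physics as trigonal warping. The idea of transferring band edges from graphs to differential operators is taken from \cite{HKSW}.

\emph{Step 1. The operator.} Let $\mathcal B$ be the union of the balls of radius $\frac14$ centred at the points of $\mathbb Z^d$, and let $\mathcal B_0$ be the ball at the origin. Put $\mathcal L=\{e_1,\dots,e_d,e_1+e_2\}$. For $l\in\mathbb Z^d$ and $e\in\mathcal L$, join the balls at $l$ and $l+e$ by a thin straight cylindrical channel. We do this periodically, so that the channels have disjoint closures.

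On each channel let $g$ be constant. Choose this constant so that the least value of $\int g|\nabla y|^2$ over the channel, with $y=0$ on one ball and $y=1$ on the other, equals $1$. For small $\delta>0$, put $g=\delta^{-1}$ on $\mathcal B$, and $g=\delta$ outside the balls and channels. Put $\omega^2=|\mathcal B_0|^{-1}$ on $\mathcal B$, and $\omega^2=\delta^2$ elsewhere.

The band functions $E_1(k),E_2(k),\dots$ are the eigenvalues of the form $\mathfrak a[y]=\int_\Omega g|\nabla y|^2$ relative to $\|y\|_\omega^2=\int_\Omega\omega^2|y|^2$, on $k$-quasiperiodic functions. Below, the constants do not depend on $\delta$ or $k$. Apply the Poincar\'e inequality in $\Omega$, and in the union of a channel with an adjacent ball. This gives
\begin{equation}\label{poinc}
\int_\Omega|y|^2\le C\Bigl(\delta^{-1}\mathfrak a[y]+\int_{\mathcal B_0}|y|^2\Bigr),\qquad
\int_{\Omega\setminus\mathcal B}g|y|^2\le C\bigl(\mathfrak a[y]+\|y\|_\omega^2\bigr).
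\end{equation}
If $y$ has mean zero on $\mathcal B_0$, then $\int_{\mathcal B_0}|y|^2\le C\delta\,\mathfrak a[y]$, and so $\|y\|^2_\omega\le C\delta\,\mathfrak a[y]$ by \eqref{poinc}. Hence $E_2(k)\ge c/\delta$.

\emph{Step 2. The limit of the first band.} We claim that for each $k$,
\[
E_1(k)\to E^\circ(k):=\sum_{e\in\mathcal L}|e^{ik\cdot e}-1|^2\qquad\text{as }\delta\to0 .
\]
For the upper bound, take a trial function equal to $e^{ik\cdot l}$ on the ball at $l$ and minimizing the energy in the channels. Extend it quasiperiodically to an $H^1_{\rm loc}$ function independent of $\delta$.

For the lower bound, take normalized eigenfunctions. Their energies are bounded, so by \eqref{poinc} their mass outside the balls tends to zero. They are bounded in $H^1$ on the balls and channels, and their gradients on the balls tend to zero. Any weak limit therefore equals $ce^{ik\cdot l}$ on the ball at $l$, with $|c|=1$. Its energy in the channels is at least $E^\circ(k)$, and lower semicontinuity proves the claim. A Lipschitz trial function with the same values on the balls also shows that $E_1(k)\le C$.

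\emph{Step 3. Convergence of derivatives.} Choose a smooth map $Z\colon\mathbb R^d\to\mathbb R^d$ that is constant on each ball and satisfies $Z(x+l)=Z(x)+l$. The substitution $y\mapsto e^{iz\cdot Z}y$ turns the problem with quasimomentum $k+z$ into the problem for the form
\[
\mathfrak a_z[y]=\int_\Omega g\,\bigl(\nabla y+iy\nabla(z\cdot Z)\bigr)\cdot\bigl(\nabla\bar y-i\bar y\nabla(z\cdot Z)\bigr)\,dx
\]
on $k$-quasiperiodic functions. This form is a polynomial in $z\in\mathbb C^d$. By \eqref{poinc},
\[
|\mathfrak a_z[y]-\mathfrak a[y]|\le C|z|\bigl(\mathfrak a[y]+\|y\|_\omega^2\bigr),\qquad|z|\le1 .
\]
For small $\delta$ we have $E_1\le C$ and $E_2-E_1\ge1$. By the perturbation theory of forms \cite[Chapter VII, \S4]{Ka}, $E_1(k+z)$ extends to a uniformly bounded holomorphic function in a ball $|z|<c$. By Vitali's theorem, $E_1\to E^\circ$ uniformly together with all derivatives.

\emph{Step 4. The edge.} We have
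\[
E^\circ(k)=9-|1+e^{ik_1}+e^{-ik_2}|^2+2\sum_{l=3}^d(1-\cos k_l).
\]
Modulo $2\pi\mathbb Z^d$, the maximum is attained only at the points $\pm(\frac{2\pi}3,\frac{2\pi}3,\pi,\dots,\pi)$. There the Hessian form is $-z_1^2-z_2^2-(z_1+z_2)^2-2\sum_{l\ge3}z_l^2$, and $\partial_1^2\partial_2E^\circ=\pm\sqrt3$.

For small $\delta$, Step 1 shows that $\sigma=\max E_1$ is an edge of a gap, with $n=1$. By Step 3, any maximum point $k_0$ of $E_1$ is close to one of the two points above. So at $k_0$ the Hessian of $E_1$ is negative definite, and $\partial_1^2\partial_2E_1\ne0$.
\end{proof}

\section{Concluding remarks}

\subsection{Unprepared data}\label{s:nat}
Since $R_1(0,\varepsilon)=\Upsilon_\varepsilon-J_\varepsilon$, we have
\[
e^{-itB_\varepsilon}J_\varepsilon-J_\varepsilon e^{-itS(D)}=R_1(t,\varepsilon)-e^{-itB_\varepsilon}R_1(0,\varepsilon).
\]
By Lemma \ref{l:red}, $\|R_1(0,\varepsilon)f\|\le C\varepsilon\|\nabla f\|$. For $d=1$ the constant is an absolute multiple of $\ell$, by \eqref{thr}. Hence \eqref{up1} and the case $j=1$ of Theorems \ref{th:crit} and \ref{th:ex} also hold for the data $\Psi(x/\varepsilon)f(x)$ used in \cite{D23}.

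\subsection{Two examples for $d=1$}
Let $\omega=1$ and $\sigma=0$. Then $b$ is the harmonic mean of $g$, and $\zeta=\chi-x$ with $\chi$ increasing. So $|\zeta|\le1$ and $\gamma\le b$. For any contrast we obtain
\[
\|e^{-itA_\varepsilon}-e^{-itbD^2}\|_{H^2\to L_2}\le C\varepsilon\bigl(1+(b|t|)^{1/2}\bigr)
\]
with an absolute constant $C$.

At internal edges $\ell$ can be large. The first gap of $D^2+2\delta\cos2\pi x$ has width $2\delta(1+o(1))$ as $\delta\to0$. Standard perturbation theory gives $b\sim2\pi^2/\delta$ and $\nu\sim\pi/\delta$ at its edges. Since $|\alpha-\nu|\le1$, we get $\gamma\sim2\pi^4/\delta^3$. By \eqref{twosided}, for fixed $t\ne0$ and $\varepsilon,\delta\to0$, the error $\mathcal N_1(2)$ tends to zero if and only if $\varepsilon=o(\delta^{3/2})$.

\subsection{The exact constant}
For $d=1$ and fixed $A$, $\sigma$ and $t$,
\[
\lim_{\varepsilon\to0}\varepsilon^{-1}\mathcal N_1(2)=\max\bigl\{\nu/2,\ c_*(\gamma|t|)^{1/2}\bigr\},\qquad c_*=\max_{\vartheta>0}\frac{|e^{i\vartheta}-1|}{\vartheta^{1/2}}.
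\]
Indeed, by \eqref{high} the high frequencies contribute $O(\varepsilon^2)$ to $\mathcal N_1(2)$. For the low frequencies use the identity
\[
\|r_1\|^2=\|U-\psi\|^2+(U,\psi)\,|e^{i\vartheta_1}-1|^2,
\]
and divide it by $\varepsilon^2\langle\xi\rangle^4$. For $|\xi|\le\varepsilon^{-1/4}$, the second term tends to zero uniformly, and the supremum of the first tends to $\nu^2/4$. For $\varepsilon^{-1/4}\le|\xi|\le\varepsilon^{-3/4}$, the first term tends to zero. There $|\vartheta_1|=\Delta_1\xi^4(1+o(1))$, so the supremum of the second tends to $c_*^2\gamma|t|$. For larger $|\xi|$ both terms tend to zero.

\subsection{Rough data}
Let $d=1$, $\sigma>0$, $0\le q<1$ and $\varepsilon\le1$, and take the data of \cite{D22}. The frequencies $|\xi|>\kappa/\varepsilon$ then contribute $O(\varepsilon^q)$ to $\mathcal N_j(q)$; see the proofs in \cite[Section 6]{D22}. Combining this with \eqref{symbol}, and using the points $\kappa'/\varepsilon$ and $\xi_*$ for the lower bound, we get
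\[
1\wedge\mathcal N_j(q)\asymp1\wedge\bigl(\varepsilon^q+\Delta_j^{q/p_j}\bigr).
\]
In this range our constants depend on $A$ and $\sigma$.

\subsection{Degenerate edges}
For the hyperbolic equation at a degenerate edge we do not have a criterion, but an estimate of order $\varepsilon$ still holds. A nonnegative matrix function on $\mathbb R$ with bounded second derivative has a Lipschitz square root, and the Lipschitz constant depends only on that bound and on the size of the matrix. This is the Freidlin--Phillips--Sarason theorem; see \cite[Section 5.2]{SV}. Apply it to $M(r,\theta)$ multiplied by a nonnegative cutoff in $r$. We get $\|M^{1/2}-S(\theta)^{1/2}\|\le Cr$, whence $\|r_2(\xi)\|\le C\varepsilon|\xi|(1+|t||\xi|)$. By Lemma \ref{l:red} and the identity $R_3=\int_0^tR_2\,dt$, at every edge in every dimension
\[
\|R_2\|_{H^2\to L_2}\le C(1+|t|)\varepsilon,\qquad\|R_3\|_{H^2\to L_2}\le C(|t|+t^2)\varepsilon .
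\]

\end{document}
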